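\documentclass{amsart}
\usepackage[scale=0.75,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\EE{\mathbb E}

\title[Collapse threshold for Dipolar BEC]{The collapse threshold for Dipolar Quantum Gases and scattering below the Townes line density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55, 35B40, 35J20, 82C10}
\keywords{Gross-Pitaevskii equation, dipolar BEC, ground state energy, scattering, Townes soliton}

\begin{document}

\begin{abstract}
We study the untrapped dipolar Gross-Pitaevskii equation in the unstable regime. The ground state energy, which governs scattering and collapse, is only defined implicitly. We compute its asymptotics, with the exact constants, at both edges of the stable regime, and so determine it up to absolute factors for all couplings. At distance $g$ from the stable regime it grows like $g^{-3}\log(1/g)$ for positive dipolar coupling and like $g^{-6}$ for negative coupling. In the first case all ground states converge to an explicit needle, whose line density has a corner at the height of the Townes mass. We then show, for all couplings and with no bound on the energy, that a solution whose line density stays below the Townes mass scatters. For elongated initial data and nonnegative dipolar coupling this level is the sharp threshold. The main tools are a logarithmic capacity estimate, a representation of the dipolar energy by random shears, and a transverse Morawetz estimate.
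\end{abstract}

\maketitle

\section{Introduction}
Condensates of strongly magnetic atoms interact through a force which is long-range and only partly attractive. Whether such a gas collapses depends on its shape as well as on its density; see \cite{Ch} for a review of the experiments. Without a trap, and in dimensionless variables, the mean-field model is the Gross-Pitaevskii equation
\begin{equation}\label{GP}
\left\{\begin{aligned}
i\partial_tu+\tfrac12\Delta u&=\lambda_1|u|^2u+\lambda_2(K\ast|u|^2)u,\qquad (t,x)\in\R\times\R^3,\\
u(0)&=u_0\in H^1(\R^3).
\end{aligned}\right.
\end{equation}
We write $x=(y,z)\in\R^2\times\R$, with the dipoles along the $z$-axis, and $\xi=(k,\zeta)$ for the dual variable. The kernel is
\[
K(x)=\frac{|y|^2-2z^2}{|x|^5},\qquad \hat K(\xi)=4\pi\Big(\frac{\zeta^2}{|\xi|^2}-\frac13\Big).
\]
The strongest attraction present in the equation is
\[
g:=-\min_\xi\big(\lambda_1+\lambda_2\hat K(\xi)\big)=
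\begin{cases}\frac{4\pi}3\lambda_2-\lambda_1&\text{if }\lambda_2\ge0,\\[2pt]
-\frac{8\pi}3\lambda_2-\lambda_1&\text{if }\lambda_2<0.\end{cases}
\]
The \emph{stable regime} is $g\le0$. We work throughout in the \emph{unstable regime} $g>0$.

Carles, Markowich and Sparber \cite{CMS} proved that \eqref{GP} has a unique maximal solution $u\in\mathcal C((-T_{min},T_{max});H^1)$. It conserves the mass $M$ and the energy $E=\frac12(T+P)$, where
\[
M=\int|u|^2,\qquad T=\int|\nabla u|^2,\qquad P=\int\lambda_1|u|^4+\lambda_2(K\ast|u|^2)|u|^2 .
\]
Let $G=T+\frac32P$ be the virial functional and set
\[
\gamma(c)=\inf\{E(u)\,:\,M(u)=c,\ G(u)=0\},\qquad c>0.
\]
Standing waves were constructed by Antonelli and Sparber \cite{AS}. Bellazzini and Jeanjean \cite{BJ} showed that $\gamma(c)$ is attained; its minimizers are the \emph{ground states}. The dynamical meaning of this level was found by Bellazzini and Forcella. We say that $u$ \emph{scatters} forward (backward) in time if $e^{-it\Delta/2}u(t)$ converges in $H^1$ as $t\to+\infty$ ($t\to-\infty$).

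\begin{theorem}[\cite{BF}]\label{thm:BF}
If $E(u_0)<\gamma(M(u_0))$ and $G(u_0)>0$, the solution to \eqref{GP} is global and scatters in both time directions.
\end{theorem}

Below the same level, data with $G(u_0)<0$ collapse under decay or symmetry assumptions, see \cite{BJ,BF2}. For $\lambda_2=0$ these assumptions were removed by Yang \cite{Y}. Criteria at and above the threshold are due to Duyckaerts and Roudenko \cite{DR} for $\lambda_2=0$, and to Dinh, Forcella and Hajaiej \cite{DFH} for \eqref{GP}.

All these results are expressed through a ground state. It solves a nonlocal equation with no radial symmetry, and its size is not known. As $g\downarrow0$ its $H^1$ norm diverges \cite{BJ}, but to our knowledge no rate has been established. This limit is of direct physical interest: for $\lambda_1,\lambda_2>0$ it means that the relative dipolar strength $\varepsilon_{dd}=4\pi\lambda_2/(3\lambda_1)$ decreases to $1$. We therefore ask two questions. How large is the threshold? Which feature of the gas decides its fate, also far above the threshold?

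Two constants enter the answers. Let $R$ be the Townes profile, that is the positive radial $H^1$ solution to $-\Delta R+R=R^3$ in $\R^2$. We set
\begin{equation}\label{constants}
m_*=\tfrac12\|R\|_{L^2(\R^2)}^2\approx5.85,\qquad
A_*=\inf_n\frac{\|n\|_{L^1}H(n)^4}{\|n\|_{L^3}^9},\qquad H(n)=\int_{\R^2}|k||\hat n(k)|^2\frac{dk}{(2\pi)^2}.
\end{equation}
The infimum runs over nonzero, nonnegative $n\in L^1\cap H^{1/2}(\R^2)$. It is positive because $\|n\|_{L^3}^9\le\|n\|_{L^1}\|n\|_{L^4}^8$ and $\|n\|_{L^4}^2\lesssim H(n)$. The product $c\gamma(c)$ does not depend on $c$, and our main theorem computes it at both edges of the stable regime.

\begin{theorem}\label{main}
As $g/|\lambda_2|\to0^+$,
\begin{align}
c\gamma(c)&=\Big(\frac{\|R\|_{L^2}^6}{9}+o(1)\Big)\frac{\lambda_2}{g^3}\log\frac{\lambda_2}{g}&&\text{if }\lambda_2>0,\label{main+}\\
c\gamma(c)&=\big(1458\,\pi^4A_*+o(1)\big)\frac{\lambda_2^4}{g^6}&&\text{if }\lambda_2<0.\label{main-}
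\end{align}
\end{theorem}

\begin{corollary}\label{cor}
In the whole unstable regime, with absolute implicit constants,
\[
c\gamma(c)\sim\frac1{g^2}+\frac{\lambda_2}{g^3}\log\Big(2+\frac{\lambda_2}g\Big)\quad\text{if }\lambda_2\ge0,\qquad\quad
c\gamma(c)\sim\frac1{g^2}+\frac{\lambda_2^4}{g^6}\quad\text{if }\lambda_2<0.
\]
\end{corollary}

For $\lambda_2>0$ we also identify the limit of the ground states.

\begin{theorem}\label{shape}
Let $\lambda_2>0$ and $g/\lambda_2\to0^+$. For each value of the parameters let $Q$ be any ground state, of any mass $c$. Then, after translations,
\[
g^3c^2|Q(gc\,x)|^2\,dx\ \rightharpoonup\ \delta_0(dy)\otimes m_*\Big(1-\frac{2m_*}3|z|\Big)_+^2dz
\]
weakly as probability measures.
\end{theorem}

In the original variables the limit is a needle of length $3gc/m_*$, whose mass per unit length peaks at $m_*/g$. We call $m_*/g$ the \emph{Townes line density}. It controls the dynamics for all couplings and at all energies.

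\begin{theorem}\label{scat}
Let $g>0$ and let $u$ be any $H^1$ solution to \eqref{GP} such that
\begin{equation}\label{line}
\limsup_{t\uparrow T_{max}}\ \sup_{z\in\R}\int_{\R^2}|u(t,y,z)|^2\,dy<\frac{m_*}g .
\end{equation}
Then $T_{max}=\infty$ and $u$ scatters forward in time.
\end{theorem}

For cigar-shaped data it is enough to impose the condition at $t=0$, and the constant is then sharp.

\begin{theorem}\label{cigar}
Let $g>0$, $\lambda_2\ge0$, $f\in H^1(\R^3)$, and let $u^\varepsilon$ be the solution to \eqref{GP} with datum $f(y,\varepsilon z)$.
\begin{enumerate}
\item If $\sup_z\int|f(y,z)|^2dy<m_*/g$, then for all small $\varepsilon>0$ the solution $u^\varepsilon$ is global and scatters in both time directions.
\item For every $m>m_*/g$ there is $f\in\mathcal C_c^\infty$ with $\sup_z\int|f(y,z)|^2dy\le m$ such that $u^\varepsilon$ blows up in finite time for all small $\varepsilon>0$.
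\end{enumerate}
\end{theorem}

\begin{remark}
For $f\ne0$ the solutions in (1) have $ME\sim_f\varepsilon^{-2}$. They lie arbitrarily far above the threshold of Theorem \ref{thm:BF}, and they need no symmetry, finite variance or outgoing phase.
\end{remark}

\begin{remark}
We do not prove uniqueness of the ground states, which remains open. Theorem \ref{shape} shows only that they all have the same limit. Nor do we claim that the constant in \eqref{line}, as a condition along the flow, is optimal for fixed couplings.
\end{remark}

The upper bounds in Theorem \ref{main} come from trial functions. The difficulty lies in the lower bounds, since we use no information on the geometry of a ground state. For $\lambda_2>0$ we first find a single small disc carrying a Townes mass. A logarithmic test function then shows that this disc alone accounts for the whole dipolar energy. Logarithmic energies of slender bodies are known from the theory of magnetic domains, see Kn\"upfer and Muratov \cite{KM}, Kn\"upfer and Nolte \cite{KN}, and Kn\"upfer and Stantejsky \cite{KS}, which is the closest earlier work. There the competing term is a perimeter. Here it is the mass-critical problem in the planes $z=const$, which fixes the height of the profile and produces the corner.

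For $\lambda_2<0$ the gas forms thin horizontal sheets. Different sheets interact with no definite sign, and one must prove that no stack of them does better than a single one. We do so by writing the dipolar energy as an average over random shears, which moves all the sheets to one plane (Lemma \ref{lem:shear}).

Theorem \ref{scat} follows the interaction Morawetz scheme of Dodson and Murphy \cite{DM}. We use a weight depending on $y$ only, for which the dipolar stress has a good sign. Planar Gagliardo-Nirenberg inequalities on slices also appear, for blow-up, in \cite{Y}, and the Townes mass appears as a threshold on $\R^2\times\mathbb T$ in \cite{L}. Theorem \ref{cigar} is a perturbation of Dodson's theorem \cite{D}, in the spirit of the slowly varying data of Chemin and Gallagher \cite{CG}. It is proved in the Appendix.

\subsection{Notations}
We write $A\lesssim B$ if $A\le CB$, and $A\sim B$ if $A\lesssim B\lesssim A$. The Fourier transform is $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$, and $\tilde f(k,z)$ is the transform in $y$ only. We set $U(t)=e^{it\Delta/2}$, $\rho=|u|^2$ and
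\[
N=\int\rho^2,\qquad D=D(\rho)=\int\sigma(\xi)|\hat\rho(\xi)|^2\frac{d\xi}{(2\pi)^3},\qquad
\sigma(\xi)=\begin{cases}\zeta^2/|\xi|^2&\text{if }\lambda_2\ge0,\\ |k|^2/|\xi|^2&\text{if }\lambda_2<0.\end{cases}
\]
Finally $\beta=4\pi|\lambda_2|/g$, so that $P=g(-N+\beta D)$.

\section{Variational Estimates}
Replacing $u$ by $\sqrt g\,u$ reduces \eqref{GP} to the case $g=1$ and leaves $\beta$ unchanged. It multiplies both mass and energy by $g$. Hence $c\gamma(c)=g^{-2}\Gamma(\beta)$, where $\Gamma(\beta)$ is the value for $g=1$. \emph{From now on $g=1$.}

\begin{lemma}\label{lem:var}
We have
\begin{equation}\label{Gamma}
\Gamma(\beta)=\frac2{27}\inf\Big\{\frac{MT^3}{(N-\beta D)^2}\,:\,u\in H^1,\ N>\beta D\Big\}.
\end{equation}
If $\beta>0$ and $u$ is a ground state, then with $\kappa:=N/T$,
\begin{equation}\label{poho}
MT=6\Gamma(\beta),\qquad \beta D=\big(\kappa-\tfrac23\big)T,\qquad\kappa>\tfrac23 .
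\end{equation}
\end{lemma}
\begin{proof}
If $G(u)=0$, then $N-\beta D=\frac23T$ and $E=T/6$. Thus $ME=MT/6$ equals $2/27$ times the quotient in \eqref{Gamma}. The quotient is invariant under $u\mapsto au(\mu\,\cdot)$, and these two parameters move any $u$ with $N>\beta D$ to the set $\{M=c,\ G=0\}$. Both claims follow, as $D>0$.
\end{proof}

The scaling $u\mapsto\mu u(\mu\,\cdot)$ divides $M$ by $\mu$, multiplies $T,N,D$ by $\mu$, and maps ground states to ground states. By \eqref{Gamma}, $\Gamma$ is nondecreasing and $\Gamma(0)>0$. Corollary \ref{cor} is therefore a consequence of Theorem \ref{main}.

We shall use the sharp inequalities of Weinstein \cite{W} and Sz.-Nagy \cite{N}:
\begin{align}
\|f\|_{L^4(\R^2)}^4&\le m_*^{-1}\|f\|_{L^2}^2\|\nabla f\|_{L^2}^2,\label{GN2}\\
\|f\|_{L^4(\R)}^4&\le3^{-1/2}\|f\|_{L^2}^3\|f'\|_{L^2}.\label{GN1}
\end{align}
The function $\psi=R/\|R\|_{L^2}$ satisfies $\|\psi\|_{L^2}=\|\nabla\psi\|_{L^2}=1$ and $\|\psi\|_{L^4}^4=1/m_*$.

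We record three elementary facts. First, for real $f\in H^1(\R^n)$, real $\chi\in\mathcal C_c^\infty(\R^n)$ and $\chi_a=\chi((\cdot-a)/r)$,
\begin{equation}\label{IMS}
r^{-n}\int_{\R^n}\|\nabla(\chi_af)\|_{L^2}^2\,da=\|\chi\|_{L^2}^2\|\nabla f\|_{L^2}^2+r^{-2}\|\nabla\chi\|_{L^2}^2\|f\|_{L^2}^2,
\end{equation}
because $\int\chi\nabla\chi=0$. Second, for any probability measure $\nu$ the Cauchy-Schwarz inequality gives
\begin{equation}\label{convex}
\|\nabla\sqrt{\nu\ast\rho}\,\|_{L^2}^2\le T .
\end{equation}
Third, let $\varphi$ be the decaying solution to $\Delta\varphi=\partial_z\rho$. Since $\rho\in L^{6/5}\cap L^2$, we have $\varphi\in H^1$, and
\begin{equation}\label{dual}
\int\rho\,\partial_z\Phi=\int\nabla\varphi\cdot\nabla\Phi\quad\forall\,\Phi\in H^1,\qquad\quad\|\nabla\varphi\|_{L^2}^2=D\quad\text{if }\lambda_2\ge0.
\end{equation}

\section{The Needle Limit}
In this section $\lambda_2>0$, $\beta\to\infty$ and $\ell=\log\beta$. Formula \eqref{main+} is equivalent to
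\begin{equation}\label{goal+}
\Gamma(\beta)=\Big(\frac{2m_*^3}{9\pi}+o(1)\Big)\beta\ell .
\end{equation}

\subsection{Upper bound}
\begin{prop}\label{up+}
The inequality $\le$ holds in \eqref{goal+}.
\end{prop}
\begin{proof}
Let $m(z)=m_*(1-|z|)_+^2$ and fix a smooth positive function $w$ on $\R$. Constants in this proof may depend on $w$. For $\Lambda>1$ set
\[
u(y,z)=\sqrt{m(z)}\,\Lambda w(z)\,\psi(\Lambda w(z)y).
\]
The norm $\|\partial_zu\|_{L^2}$ is finite and does not depend on $\Lambda$. Hence
\[
M=\tfrac23m_*,\qquad T=\Lambda^2\!\int mw^2+O(1),\qquad N=\kappa_w\Lambda^2\!\int mw^2,\qquad\kappa_w:=\frac{\int m^2w^2}{m_*\int mw^2}.
\]
By concentrating $w$ near $0$ we can make $\kappa_w$ as close to $1$ as we wish.

We have $\tilde\rho(k,z)=m(z)\Psi(k/(\Lambda w(z)))$, where $\Psi=\widehat{\psi^2}$ is a Schwartz function with $\Psi(0)=1$. Thus $|\partial_z\tilde\rho-m'|\lesssim|k|/\Lambda$ for $|k|\le\Lambda$, and $|\partial_z\tilde\rho|\lesssim\Lambda/|k|$ for $|k|\ge\Lambda$. Using $\sigma\le1$ for $|k|\le1$ and $\sigma\le\zeta^2/|k|^2$ otherwise, we obtain
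\[
D\le O(1)+\int_{|k|>1}\int_\R\frac{|\partial_z\tilde\rho|^2}{|k|^2}\,\frac{dz\,dk}{(2\pi)^2}=\frac{\log\Lambda}{2\pi}\int|m'|^2+O(1)=\frac{4m_*^2}{3\pi}\log\Lambda+O(1).
\]
Put $D_0=2m_*^2\ell/(3\pi)$ and define $\Lambda$ by $\Lambda^2\int mw^2=3\beta D_0$. Then $\log\Lambda=(\frac12+o(1))\ell$, so $D\le(1+o(1))D_0$. Now \eqref{Gamma} gives
\[
\Gamma(\beta)\le(1+o(1))\frac{4m_*\beta D_0}{3(3\kappa_w-1)^2}.
\]
We let $\beta\to\infty$ and then $\kappa_w\to1$.
\end{proof}

\subsection{Lower bound}
Let $u$ be a ground state, scaled so that $M=1$. By \eqref{poho} and Proposition \ref{up+},
\begin{equation}\label{apriori}
T\lesssim\beta\ell,\qquad\beta D\le N=\kappa T,\qquad \kappa>\tfrac23.
\end{equation}
We first locate the core of the needle.

\begin{lemma}\label{core}
Let $r=\ell\,T^{-1/2}$ and $d=\ell^{-9}$. Then $r=\beta^{-1/2+o(1)}$ and $\kappa\lesssim\ell^4$. After a translation,
\[
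\int_{|y|<r,\ |z|<d}\rho\ \ge\ (1-o(1))\,2d\,\kappa m_* .
\]
\end{lemma}
\begin{proof}
\emph{Step 1: smoothing in $z$.} Let $q\in\mathcal C_c^\infty(-1,1)$ be an even probability density. Set
\[
h=\beta^{1/2}\ell^{-2}T^{-1},\qquad q_h=h^{-1}q(\cdot/h),\qquad\rho_h=q_h\ast_z\rho .
\]
By Sobolev embedding, $\|\rho\|_{\dot H^{1/2}}\lesssim\|\nabla\rho\|_{L^{3/2}}\lesssim T$. Moreover $0\le1-\hat q(h\zeta)^2\lesssim\min\{1,h^2|\xi|^2\sigma(\xi)\}$. Splitting the frequencies at $|\xi|=\ell T$ we find
\begin{equation}\label{moll}
N-\int\rho_h^2\lesssim h^2\ell^2T^2D+\frac{T^2}{\ell T}=\frac{\beta D}{\ell^2}+\frac T\ell=o(N).
\end{equation}

\emph{Step 2: a heavy disc.} Let $0\le\chi\le1$ be smooth, supported in the unit disc and equal to $1$ for $|y|\le1-1/\ell$, with $\|\nabla\chi\|_{L^2}^2\lesssim\ell$. Put $\chi_a=\chi((\cdot-a)/r)$ and $S=\sup_{a,z}\int\chi_a^2\rho_h(\cdot,z)\,dy<\infty$. We apply \eqref{GN2} to $\chi_a\sqrt{\rho_h}(\cdot,z)$ and integrate in $a$ and $z$. By \eqref{IMS} and \eqref{convex},
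\[
\|\chi\|_{L^4}^4\int\rho_h^2\le\frac S{m_*}\big(\|\chi\|_{L^2}^2T+C\ell r^{-2}\big).
\]
Here $\ell r^{-2}=T/\ell$, and both $\|\chi\|_{L^4}^4$ and $\|\chi\|_{L^2}^2$ tend to $\pi$. With \eqref{moll} this yields $S\ge(1-o(1))\kappa m_*$. After a translation, the smooth function $\mu(z)=\int\chi_0^2\rho_h(\cdot,z)\,dy$ therefore satisfies
\begin{equation}\label{mu0}
\mu(0)\ge(1-o(1))\kappa m_*,\qquad\int\mu\le1.
\end{equation}

\emph{Step 3: from the disc to a cylinder.} For $F\in\mathcal C_c^\infty(\R)$ we use \eqref{dual} with $\Phi=\chi_0^2(y)(q_h\ast F)(z)$. This gives
\[
\Big|\int\mu F'\Big|^2\lesssim D\,(\ell+r^2h^{-2})\|F\|_{L^2}^2 .
\]
Since $r^2h^{-2}=\ell^6T/\beta\lesssim\ell^7$, we deduce from \eqref{apriori} that
\[
\|\mu'\|_{L^2}^2\lesssim\ell^7\kappa T/\beta\lesssim\kappa\ell^8 .
\]
On the other hand $\mu(0)^{3/2}\lesssim\int\sqrt\mu\,|\mu'|\le\|\mu'\|_{L^2}$. By \eqref{mu0} we get $\kappa^2\lesssim\ell^7T/\beta$. It follows that $\kappa\lesssim\ell^4$ and $T\gtrsim\beta\ell^{-7}$. Hence $r$ and $h$ are both $\beta^{-1/2+o(1)}$, and in particular $h=o(d)$.

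For $|z|\le d$ we have $|\mu(z)-\mu(0)|\lesssim(d\kappa\ell^8)^{1/2}=o(\kappa)$. The mass in the cylinder is at least $\int_{|z|<d-h}\mu$, and the claim follows from \eqref{mu0}.
\end{proof}

\begin{proof}[Proof of \eqref{main+}]
Let $\theta(y)$ be equal to $1$ for $|y|\le r$, to $\log(d/|y|)/\log(d/r)$ for $r\le|y|\le d$, and to $0$ for $|y|\ge d$. By Lemma \ref{core},
\begin{equation}\label{cap}
\|\nabla\theta\|_{L^2(\R^2)}^2=\frac{2\pi}{\log(d/r)}=\frac{4\pi+o(1)}\ell .
\end{equation}
Set $L=3/(2\kappa m_*)$, so that $L\gtrsim\ell^{-4}$. Let $f$ be the odd function equal to $z/d$ on $[0,d]$, to $(L-z)/(L-d)$ on $[d,L]$, and to $0$ on $[L,\infty)$. We take $\Phi=\theta(y)f(z)$. Lemma \ref{core} and $M=1$ give
\begin{equation}\label{pairing}
\int\rho\,\partial_z\Phi\ge(2-o(1))\kappa m_*-\frac1{L-d}=\Big(\frac43-o(1)\Big)\kappa m_* .
\end{equation}
Moreover $\|f\|_{L^2}^2=2L/3$ and $\|\partial_z\Phi\|_{L^2}^2\lesssim d=o(L/\ell)$. Thus
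\begin{equation}\label{normPhi}
\|\nabla\Phi\|_{L^2}^2=\frac{4\pi+o(1)}{\kappa m_*\ell}.
\end{equation}
By \eqref{dual} and the Cauchy-Schwarz inequality,
\begin{equation}\label{CS}
D\ge\frac{\big(\int\nabla\varphi\cdot\nabla\Phi\big)^2}{\|\nabla\Phi\|_{L^2}^2}\ge(1-o(1))\kappa^3D_1,\qquad D_1:=\frac{4m_*^3\ell}{9\pi}.
\end{equation}
Now \eqref{poho} yields
\begin{equation}\label{last}
6\Gamma(\beta)=\frac{\beta D}{\kappa-2/3}\ge(1-o(1))\frac{\kappa^3}{\kappa-2/3}\,\beta D_1 .
\end{equation}
On $(2/3,\infty)$ the function $\kappa^3/(\kappa-2/3)$ has minimum $3$. It is attained only at $\kappa=1$, and the function diverges at both ends. Together with Proposition \ref{up+}, this proves \eqref{goal+}.
\end{proof}

\subsection{Shape of the ground states}
\begin{proof}[Proof of Theorem \ref{shape}]
The density in the statement is that of the ground state rescaled to $g=1$ and $M=1$, so it is the function $\rho$ above. Comparing \eqref{last} with \eqref{goal+}, we see that $\kappa\to1$ and $D/D_1\to1$. Both inequalities in \eqref{CS} are therefore asymptotic equalities, and so is \eqref{pairing}. Projecting $\nabla\varphi$ on $\nabla\Phi$ and using \eqref{normPhi}, we get
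\[
\|\nabla\varphi-b\nabla\Phi\|_{L^2}^2=o(\ell),\qquad b=(1+o(1))\frac{m_*^2\ell}{3\pi}.
\]
Fix $F\in\mathcal C_c^\infty(\R)$. By \eqref{cap}, $\|\nabla(\theta F)\|_{L^2}^2=O(1/\ell)$. Also $\int\theta^2f'F'=O(d^2)$. Hence \eqref{dual} gives
\[
\int\theta\rho\,F'=b\,\|\nabla\theta\|_{L^2}^2\int fF+o(1)=\frac{4m_*^2}3\int fF+o(1).
\]
Let $m_\infty(z)=m_*(1-\frac{2m_*}3|z|)_+^2$. Since $\kappa\to1$, we have $\frac43m_*^2f\to-m_\infty'$ in $L^2$. Thus $\int\theta\rho\,F'\to\int m_\infty F'$.

The measures $\theta\rho\,dx$ have mass at most $1$ and are supported in $\{|y|\le d\}$. Any vague limit therefore has the form $\delta_0\otimes\nu$, where $\nu$ is a finite measure with the same derivative as $m_\infty$. This forces $\nu=m_\infty\,dz$. Finally $\int m_\infty=1=M$. So no mass escapes, $\int(1-\theta)\rho\to0$, and the theorem follows.
\end{proof}

\section{The Pancake Limit}
In this section $\lambda_2<0$ and $\beta\to\infty$. Formula \eqref{main-} is equivalent to
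\begin{equation}\label{goal-}
\Gamma(\beta)=\Big(\frac{729}{128}A_*+o(1)\Big)\beta^4 .
\end{equation}

\subsection{Upper bound}
\begin{prop}\label{up-}
The inequality $\le$ holds in \eqref{goal-}.
\end{prop}
\begin{proof}
By density, the infimum in \eqref{constants} may be taken over $0\le n\in\mathcal C_c^\infty(\R^2)$. Fix such an $n$, put $I=\int n^3$, and recall that $|\nabla n|^2\lesssim n$. The function $v=\frac n2\operatorname{sech}(\frac{nz}2)$ then belongs to $H^1(\R^3)$, and $\int v^2dz=n$. For $u(y,z)=v(y/L,z)$ we compute
\[
M=L^2\|n\|_{L^1},\qquad T=\frac{L^2I}{12}+O(1),\qquad N=\frac{L^2I}6 .
\]
A change of variables gives
\[
\frac DL=\int_{\R^2}\int_\R\frac{|k|}{1+s^2}\Big|\widehat{v^2}\Big(k,\frac{|k|s}L\Big)\Big|^2\frac{ds\,dk}{(2\pi)^3}\longrightarrow\frac{H(n)}2\qquad\text{as }L\to\infty.
\]
To justify the limit, note that $\|v^2(\cdot,z)\|_{H^1(\R^2)}\lesssim(1+|z|)^{-3/2}$. By Minkowski's inequality, the majorant $\int|\widetilde{v^2}(k,z)|\,dz$ of $|\widehat{v^2}|$ lies in $L^2(|k|\,dk)$, so dominated convergence applies.

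Choose $L=9\beta H(n)/(2I)$. Then $N-\beta D=(1+o(1))L^2I/18$, and \eqref{Gamma} gives
\[
\Gamma(\beta)\le(1+o(1))\frac{L^4\|n\|_{L^1}I}{72}=\Big(\frac{729}{128}+o(1)\Big)\frac{\|n\|_{L^1}H(n)^4}{I^3}\,\beta^4 .
\]
It remains to take the infimum over $n$.
\end{proof}

\subsection{Random shears}
Let $(X_z)_{z\in\R}$ be the two-sided planar Cauchy process. It has c\`adl\`ag paths and stationary independent increments, with $X_0=0$ and
\[
\EE\,e^{ik\cdot(X_z-X_{z'})}=e^{-|k||z-z'|}.
\]
In particular $(X_{hz})_z$ and $(hX_z)_z$ have the same law for $h>0$.

\begin{lemma}\label{lem:shear}
Let $0\le\rho\in L^1\cap L^2(\R^3)$ and $n^X(y)=\int\rho(y-X_z,z)\,dz$. Then
\[
D(\rho)=\tfrac12\,\EE\,H(n^X).
\]
\end{lemma}
\begin{proof}
Fix $k\neq0$. The inverse Fourier transform in $\zeta$ of $|k|^2/(|k|^2+\zeta^2)$ is $\frac{|k|}2e^{-|k||z|}$. Since $\tilde\rho(k,\cdot)\in L^1(\R)$,
\[
\int\sigma|\hat\rho|^2\frac{d\zeta}{2\pi}=\frac{|k|}2\iint e^{-|k||z-z'|}\tilde\rho(k,z)\overline{\tilde\rho(k,z')}\,dz\,dz'=\frac{|k|}2\,\EE\Big|\int e^{-ik\cdot X_z}\tilde\rho(k,z)\,dz\Big|^2 .
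\]
The last integral is $\widehat{n^X}(k)$. We conclude by integrating in $k$.
\end{proof}

Let $p_r(y)=\frac r{2\pi}(r^2+|y|^2)^{-3/2}$ be the Poisson kernel, so that $\hat p_r=e^{-r|k|}$. We write $\rho^r=p_r\ast_y\rho$. The next lemma compares an arbitrary stack of layers with a single layer.

\begin{lemma}\label{stack}
There is a function $\eta:(0,\infty)\to(0,1]$, with $\eta(s)\to1$ as $s\to0$, such that the following holds. Let $\rho$ be as in Lemma \ref{lem:shear}, with mass $M>0$. Let $\{J_j\}_{j\in\mathbb Z}$ be a partition of $\R$ into consecutive intervals of length $h$, and set
\[
n_j=\int_{J_j}\rho^r\,dz,\qquad I_p=\sum_j\int n_j^p\,dy .
\]
Then
\begin{equation}\label{stack:eq}
2D(\rho)\ge\eta(h/r)\Big(\frac{A_*I_3^3}M\Big)^{1/4},\qquad\quad D(\rho)\gtrsim\eta(h/r)\,I_4^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
The sums $I_3$ and $I_4$ are finite because $n_j\le M\|p_r\|_{L^\infty}$. Let $z_j$ be the left endpoint of $J_j$ and let $O_j=\sup_{z\in J_j}|X_z-X_{z_j}|$. Each $O_j$ has the law of $hO$, where $O=\sup_{[0,1]}|X_z|$ is almost surely finite. We define $\eta(s)=\EE\,e^{-8sO}$.

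Since $|\nabla\log p_r|\le2/r$, we have $\rho^r(y-a,z)\ge e^{-2|a|/r}\rho^r(y,z)$. The function $n^X$ built from $\rho^r$ therefore satisfies
\[
n^X(y)\ge\sum_je^{-2O_j/r}\,n_j(y-X_{z_j}).
\]
All the terms are nonnegative. Hence for $p\in\{3,4\}$,
\[
\int(n^X)^p\ge Y_pI_p,\qquad Y_p:=I_p^{-1}\sum_je^{-8O_j/r}\int n_j^p .
\]
We have $0\le Y_p\le1$ and $\EE Y_p=\eta(h/r)$. Thus $\EE Y_p^\alpha\ge\eta(h/r)$ for $0<\alpha\le1$. Since $\|n^X\|_{L^1}=M$, the definition of $A_*$ and the Sobolev inequality give
\[
H(n^X)\ge(A_*/M)^{1/4}(Y_3I_3)^{3/4},\qquad H(n^X)\gtrsim(Y_4I_4)^{1/2}.
\]
Take expectations, and use Lemma \ref{lem:shear} together with $D(\rho^r)\le D(\rho)$.
\end{proof}

\subsection{Lower bound}
\begin{proof}[Proof of \eqref{main-}]
Let $u$ be a ground state, now scaled so that $M=T$. By \eqref{poho} and Proposition \ref{up-}, $T\lesssim\beta^2$.

\emph{Step 1: frequency localization.} Let $u_\Lambda=K_\Lambda\ast u$, $\Lambda\in2^{\mathbb Z}$, be the Littlewood-Paley pieces of $u$, with $\hat u_\Lambda$ supported in $\Lambda/2\le|\xi|\le2\Lambda$. We have
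\[
|u_\Lambda|^2\lesssim|K_\Lambda|\ast\rho,\qquad|K_\Lambda(y,z)|\lesssim p_{1/\Lambda}(y)\,\Lambda(1+\Lambda|z|)^{-2}.
\]
With the notation of Lemma \ref{stack} and $r=h=1/\Lambda$, it follows that
\[
|u_\Lambda(y,z)|^2\lesssim\Lambda\sum_{i}(1+|i-j|)^{-2}n_i(y)\qquad\text{for }z\in J_j .
\]
Young's inequality and the second bound in \eqref{stack:eq} give $\|u_\Lambda\|_{L^8}^8\lesssim\Lambda^3I_4\lesssim\Lambda^3D^2$. Also $\|u_\Lambda\|_{L^2}\lesssim T^{1/2}\min\{1,\Lambda^{-1}\}$. Hence
\begin{equation}\label{LP}
\|u_\Lambda\|_{L^4}\le\|u_\Lambda\|_{L^2}^{1/3}\|u_\Lambda\|_{L^8}^{2/3}\lesssim(TD)^{1/6}\min\{\Lambda^{1/4},\Lambda^{-1/12}\}.
\end{equation}
Summing, $N\lesssim(TD)^{2/3}\le(TN/\beta)^{2/3}$, that is $N\lesssim T^2/\beta^2$. Since $N>\frac23T$ and $T\lesssim\beta^2$, we find $T\sim N\sim\beta^2$ and $D\lesssim\beta$. Then \eqref{LP} gives $\|u_{>\Lambda}\|_{L^4}\lesssim\Lambda^{-1/12}N^{1/4}$. The Fourier transform of $|u_{\le\Lambda}|^2$ vanishes for $|\xi|>4\Lambda$, so
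\[
\int_{|\xi|>4\Lambda}|\hat\rho|^2\lesssim\Lambda^{-1/6}N .
\]
From now on $r=\beta^{1/4}$ and $h=\beta^{1/8}$. Taking $\Lambda\sim\beta^{1/8}$ and using $(1-e^{-r|k|})^2\le\min\{1,r^2|\xi|^2\sigma\}$, we obtain
\begin{equation}\label{smooth}
\|\rho-\rho^r\|_{L^2}^2\lesssim r^2\Lambda^2D+\Lambda^{-1/6}N=o(N).
\end{equation}

\emph{Step 2: cutting into layers.} For $a\in[0,h]$ consider the intervals $J_j=a+[jh,(j+1)h)$, and let $I_3(a)$ be the corresponding sum. Fix $\chi\in\mathcal C_c^\infty(0,1)$ with $0\le\chi\le1$. For each $y$ we apply \eqref{GN1} to
\[
z\mapsto\chi\big((z-a)/h-j\big)\sqrt{\rho^r(y,z)},
\]
whose squared $L^2$ norm is at most $n_j(y)$. We sum in $j$, integrate in $y$ and average in $a$. The Cauchy-Schwarz inequality, \eqref{IMS} and \eqref{convex} give
\[
\|\chi\|_{L^4}^4\int(\rho^r)^2\le3^{-1/2}\sup_aI_3(a)^{1/2}\big(T+h^{-2}\|\chi'\|_{L^2}^2M\big)^{1/2}.
\]
Recall that $M=T$ and $h\to\infty$, and that $\|\chi\|_{L^4}$ can be taken arbitrarily close to $1$. With \eqref{smooth} we conclude that
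\[
\sup_aI_3(a)\ge(3-o(1))\frac{N^2}T=(3-o(1))\kappa^2T .
\]

\emph{Step 3: conclusion.} Since $h/r\to0$, the first bound in \eqref{stack:eq} gives $16MD^4\ge(27-o(1))A_*\kappa^6T^3$. By \eqref{poho} this reads
\[
6\Gamma(\beta)=MT\ge\Big(\frac{27}{16}-o(1)\Big)A_*\beta^4\frac{\kappa^6}{(\kappa-2/3)^4}.
\]
The last fraction has minimum $81/4$, at $\kappa=2$. Together with Proposition \ref{up-}, this proves \eqref{goal-} and completes the proof of Theorem \ref{main}.
\end{proof}

\section{Scattering below the Townes Line Density}
We now prove Theorem \ref{scat}. Here $\beta\ge0$ is fixed and $\lambda_2$ has either sign. After a time translation, there is $\delta\in(0,1)$ such that
\begin{equation}\label{delta}
\int|u(t,y,z)|^2dy\le(1-\delta)m_*\qquad\forall\,z\in\R,\quad\forall\,t\in[0,T_{max}).
\end{equation}
By \eqref{GN2} on each slice, $N\le(1-\delta)T$, and so $2E\ge\delta T$. Thus $T_{max}=\infty$ and $u$ is bounded in $H^1$. In this section constants may depend on this bound, on $\beta$ and on $\delta$. The equation reads $i\partial_tu+\frac12\Delta u=Vu$, with
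\[
V=-\rho+\beta\,\partial_z\varphi\quad\text{if }\lambda_2\ge0,\qquad\quad V=-\rho+\beta(\rho-\partial_z\varphi)\quad\text{if }\lambda_2<0 .
\]

\subsection{A transverse Morawetz estimate}
\begin{prop}\label{mor}
We have $\frac1t\int_0^tN(u(s))^6\,ds\to0$ as $t\to\infty$.
\end{prop}
\begin{proof}
Let $0\le\vartheta\le1$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For small $\varepsilon>0$ define
\[
\Theta(y)=\vartheta\big(\varepsilon\log(\varepsilon|y|)\big),\qquad W(y)=y\,\Theta(y).
\]
Then $W\in\mathcal C_c^\infty(\R^2;\R^2)$ and $\Theta=1$ for $|y|\le1/\varepsilon$. With $a,b\in\{1,2\}$,
\[
\partial_bW_a=\Theta\delta_{ab}+O(\varepsilon),\qquad|\nabla\Theta|+|\nabla^3W|\lesssim\varepsilon .
\]
Let $j=\Im(\bar u\nabla_yu)$ and set
\[
\omega(y)=\int\Theta(y-y')\rho(x')\,dx',\qquad Y(y)=\int W(y-y')\rho(x')\,dx',\qquad\mathcal I(t)=\int Y\cdot j\,dx .
\]
We have $|\mathcal I|\le C_\varepsilon$, $0\le\omega\le M$, $|\nabla\omega|\lesssim\varepsilon$ and $\partial_bY_a=\omega\delta_{ab}+O(\varepsilon)$. The local conservation laws for mass and momentum give, summing over repeated indices,
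\begin{equation}\label{ident}
\begin{aligned}
\mathcal I'={}&\iint\partial_bW_a(y-y')\big[\Re(\partial_a\bar u\,\partial_bu)(x)\rho(x')-j_a(x)j_b(x')\big]\,dx\,dx'\\
&-\frac14\int\rho\,\Delta\operatorname{div}Y-\int\rho\,Y\cdot\nabla_yV .
\end{aligned}
\end{equation}
For the last term we use two identities. The second relies on $\partial_zY=0$ and $\partial_z\rho=\Delta\varphi$:
\begin{align*}
-\int\rho\,Y\cdot\nabla_y\rho&=\frac12\int\rho^2\operatorname{div}Y=\int\omega\rho^2+O(\varepsilon),\\
-\int\rho\,Y\cdot\nabla_y\partial_z\varphi&=\int\Delta\varphi\,Y\cdot\nabla_y\varphi=\int\frac12|\nabla\varphi|^2\operatorname{div}Y-\partial_bY_a\,\partial_a\varphi\,\partial_b\varphi=\int\omega(\partial_z\varphi)^2+O(\varepsilon).
\end{align*}
After these integrations by parts every term of \eqref{ident} is continuous on $H^1$. The identity thus extends from $H^2$ solutions to $H^1$ solutions.

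Taking $\Phi=\omega\varphi$ in \eqref{dual} gives $\int\omega|\nabla\varphi|^2=\int\omega\rho\,\partial_z\varphi+O(\varepsilon)$, whence $\int\omega(\partial_z\varphi)^2\le\int\omega\rho^2+O(\varepsilon)$. For either sign of $\lambda_2$ we therefore have
\[
-\int\rho\,Y\cdot\nabla_yV\ge-\int\omega\rho^2-C\varepsilon .
\]
Next, $|\nabla_yu|^2=|\nabla_y|u||^2+\rho|v|^2$ almost everywhere, where $v=j/\rho$ on $\{\rho>0\}$ and $v=0$ elsewhere. Since $\Theta$ is even, the first line of \eqref{ident} equals
\[
\int\omega|\nabla_y|u||^2+\frac12\iint\Theta(y-y')\rho(x)\rho(x')|v(x)-v(x')|^2\,dx\,dx'+O(\varepsilon).
\]
It follows that
\begin{equation}\label{Iprime}
\mathcal I'\ge\int\omega\big(|\nabla_y|u||^2-\rho^2\big)-C\varepsilon .
\end{equation}

Fix a nonzero $\chi\in\mathcal C_c^\infty(\R^2)$ with $0\le\chi\le1$ and $(1-\delta)\|\chi\|_{L^2}^2\le(1-\frac\delta2)\|\chi\|_{L^4}^4$. For $s\in\R^2$ let $\chi_s=\chi((\cdot-s)/r)$, where $r=\varepsilon^{-1/2}$. By \eqref{GN2} and \eqref{delta},
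\[
\int\chi_s^4\rho^2\le(1-\delta)\int|\nabla_y(\chi_s|u|)|^2 .
\]
We multiply by $r^{-2}\omega(s)$ and integrate in $s$. On the support of $\chi_s$ we have $\omega(s)=\omega(y)+O(\varepsilon r)$. Computing as in \eqref{IMS},
\[
\int\omega\rho^2\le\Big(1-\frac\delta2\Big)\int\omega|\nabla_y|u||^2+C\varepsilon^{1/2}.
\]
Then \eqref{Iprime} gives $\mathcal I'\ge\frac\delta2\int\omega\rho^2-C\varepsilon^{1/2}$.

Finally, tile $\R^3$ by unit cubes $B$, and let $M_B=\int_B\rho$ and $N_B=\int_B\rho^2$. By the H\"older and Sobolev inequalities,
\[
N_B\lesssim M_B^{1/2},\qquad N\lesssim\sup_BN_B^{1/2}\sum_B\|u\|_{H^1(B)}^2\lesssim\sup_BN_B^{1/2}.
\]
Since $\omega\ge M_B$ on $B$, we get $N^6\lesssim\sup_BM_BN_B\le\int\omega\rho^2$. Hence $\int_0^tN^6\lesssim C_\varepsilon+\varepsilon^{1/2}t$. We let $t\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{scat}]
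We argue as in \cite{DM}. The $L^{4/3}\to L^4$ dispersive estimate and the Hardy-Littlewood-Sobolev inequality give, for any interval $I$,
\begin{equation}\label{HLS}
\Big\|\int_I\|U(t-s)(Vu)(s)\|_{L^4}\,ds\Big\|_{L^8_t(\R)}\lesssim\|Vu\|_{L^{8/3}_IL^{4/3}}\lesssim\|u\|_{L^8_IL^4}^3 .
\end{equation}
For $t\ge t_0>\tau>0$ we write $U(t-t_0)u(t_0)=U(t)u(0)+F_1+F_2$, where $F_1$ and $F_2$ are the Duhamel integrals over $[0,t_0-\tau]$ and $[t_0-\tau,t_0]$. We estimate the three terms in $L^8([t_0,\infty);L^4)$.

The first tends to $0$ as $t_0\to\infty$, by the Strichartz estimates. Since $\|Vu\|_{L^1}\lesssim1$, the dispersive estimate gives $\|F_1(t)\|_{L^\infty}\lesssim\tau^{-1/2}$. Moreover $F_1$ is a difference of two free waves, so it is bounded in $L^\infty L^2\cap L^{8/3}L^4$. By interpolation $\|F_1\|_{L^8L^4}\lesssim\tau^{-1/6}$. For fixed $\tau$, Proposition \ref{mor} provides arbitrarily large $t_0$ for which $\|u\|_{L^8([t_0-\tau,t_0];L^4)}$ is arbitrarily small. Then $F_2$ is small by \eqref{HLS}.

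Thus $U(t-t_0)u(t_0)$ can be made as small as we wish in $L^8([t_0,\infty);L^4)$. By \eqref{HLS} and a continuity argument, $u\in L^8([t_0,\infty);L^4)$. Together with the $H^1$ bound, this implies forward scattering; see the proof of \cite[Lemma 3.3]{BF}.
\end{proof}

\appendix
\section{}
In this Appendix we prove Theorem \ref{cigar}, again with $g=1$. We use Dodson's theorem \cite{D} in the following form: if $m<m_*$ and $\|w_0\|_{L^2(\R^2)}^2\le m$, then the solution to
\begin{equation}\label{2D}
i\partial_tw+\tfrac12\Delta_yw=-|w|^2w,\qquad w(0)=w_0,
\end{equation}
is global and $\|w\|_{L^4(\R\times\R^2)}\le C(m)$.

\begin{proof}[Proof of Theorem \ref{cigar}]
(1) The function $v(t,y,z)=u^\varepsilon(t,y,z/\varepsilon)$ has to solve
\begin{equation}\label{veps}
v=U_\varepsilon(t)f-i\int_0^tU_\varepsilon(t-s)F_\varepsilon(v(s))\,ds,\qquad U_\varepsilon(t)=e^{it\Delta_y/2}e^{it\varepsilon^2\partial_z^2/2}.
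\end{equation}
Here $F_\varepsilon(v)=(-|v|^2+\beta S_\varepsilon|v|^2)v$, and $S_\varepsilon$ is the multiplier with symbol $\varepsilon^2\zeta^2/(|k|^2+\varepsilon^2\zeta^2)$. Let $\mathcal Y=L^4_{t,y}H^1_z$ and $\mathcal Y'=L^{4/3}_{t,y}H^1_z$. The planar Strichartz estimates hold for Hilbert-valued functions, and $e^{it\varepsilon^2\partial_z^2/2}$ is unitary on $H^1_z$ and on $L^2_z$. They therefore hold for $U_\varepsilon$, with values in either space and uniformly in $\varepsilon$; compare \cite{TV}. Since $H^1_z$ is an algebra and $S_\varepsilon$ is a contraction on $L^2_yH^1_z$,
\begin{equation}\label{tri}
\|F_\varepsilon(v)-F_\varepsilon(v')\|_{\mathcal Y'}\lesssim\big(\|v\|_{\mathcal Y}^2+\|v'\|_{\mathcal Y}^2\big)\|v-v'\|_{\mathcal Y}.
\end{equation}
The same bound holds with $L^2_z$ in place of $H^1_z$ in the norms of the two differences.

Let $w(\cdot,\cdot,z)$ solve \eqref{2D} with datum $f(\cdot,z)$. By the uniform $L^4$ bound and the Strichartz estimates, the flow map of \eqref{2D} is Lipschitz from $\{\|w_0\|_{L^2}^2\le m\}$ to $L^4_{t,y}$. Hence $w\in H^1_zL^4_{t,y}\subset\mathcal Y$. By dominated convergence, $F_\varepsilon(w)\to-|w|^2w$ in $\mathcal Y'$, and $e^{\pm it\varepsilon^2\partial_z^2/2}$ tends strongly to the identity on $\mathcal Y$ and on $\mathcal Y'$. So $w$ solves \eqref{veps} up to an error which tends to $0$ in $\mathcal Y$.

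Split $\R$ into finitely many intervals on which $w$ is small in $\mathcal Y$. For small $\varepsilon$, \eqref{tri} and a contraction argument on the successive intervals give a global solution $v\in\mathcal Y$ to \eqref{veps}. Applying the $L^2_z$ version of \eqref{tri} to $v$ and its translates in $y$, we obtain $\nabla_yv\in L^4_{t,y}L^2_z$ and $\nabla_yF_\varepsilon(v)\in L^{4/3}_{t,y}L^2_z$. The Strichartz estimates now show that $v\in\mathcal C(\R;H^1)$ and that $U_\varepsilon(-t)v(t)$ converges in $H^1$ as $t\to\pm\infty$. By uniqueness, $v$ is the rescaled $u^\varepsilon$.

(2) Since \eqref{GN2} is sharp, there is $q\in\mathcal C_c^\infty(\R^2)$ with $\|q\|_{L^2}^2=m$ and $\|\nabla q\|_{L^2}^2<\|q\|_{L^4}^4$. Let $f=q(y)a(z)$, where $a\in\mathcal C_c^\infty(\R)$, $0\le a\le1$, and $\int a^4/\int a^2$ is close to $1$. Then
\[
2\varepsilon E(u^\varepsilon)\longrightarrow\|\nabla_yf\|_{L^2}^2-\|f\|_{L^4}^4<0\qquad\text{as }\varepsilon\to0 .
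\]
Solutions with negative energy and finite variance blow up in finite time by the virial identity, see \cite{CMS}.
\end{proof}

\end{document}
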